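\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the Arbieto--Morales dichotomy]
{A short proof of the Arbieto--Morales dichotomy for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arbieto and Morales proved that a $C^1$-generic flow is sectional-Axiom A
unless periodic orbits of two different indices accumulate on a common point,
provided that the singularities in the closure of the periodic orbits have
codimension one. We give a direct proof from the classical $C^1$ perturbation
results. It is the same in all dimensions $n\geq 3$.
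\end{abstract}

\maketitle

\section{Introduction}

\noindent
A $C^1$-generic surface diffeomorphism with finitely many sinks and sources
satisfies Axiom A. This theorem of Ma\~n\'e \cite{M} does not extend literally
to three-dimensional flows, because of the geometric Lorenz attractor \cite{GW}.
Morales and Pacifico \cite{mp} showed that it does extend once hyperbolicity is
weakened to singular-hyperbolicity. Arbieto and Morales \cite{am} then found a
version for all dimensions. There the obstruction is a point at which periodic
orbits of different indices accumulate, and the relevant singularities are
assumed to have codimension one.

The proof in \cite{am} rests on several long arguments. It adapts the
sectional-hyperbolicity theorems of \cite{lgw}, \cite{memo}, \cite{zgw} to sets
which are not robustly transitive, and the attractor theorem of \cite{mp} to
higher dimensions. It also uses the Gan--Wen theorem \cite{gw}, Liao's theorem
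that star flows have finitely many sinks (see \cite{yz}) and, for $n=3$, the
result of \cite{mp} itself. Later work offers another route. Shi, Gan and Wen
\cite{sgw} proved that a chain class of a generic star flow is
sectional-hyperbolic, up to reversing the flow, if its singularities have equal
indices. This condition can fail in dimension five \cite{dl}. Finiteness of the
number of classes then comes from entropy theory, see \cite{pyy} for Lyapunov
stable classes and \cite{lpyyz} in general. Those theorems go well beyond
\cite{am}, and they require shadowing near singularities and the connecting
lemma for pseudo-orbits.

The purpose of this note is to prove the dichotomy without any of these results.
We first recall the definitions needed to state it.

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq3$, and let
$\mathcal X^1$ be the space of its $C^1$ vector fields with the $C^1$ topology.
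A property is {\em $C^1$-generic} if it holds on a residual subset of
$\mathcal X^1$. We write $X_t$ for the flow of $X$, $\Omega(X)$ for its
nonwandering set and $\omega(x)$ for the omega-limit set of $x$. Periodic orbits
and singularities are called {\em closed orbits}. The {\em (Morse) index} of a
hyperbolic closed orbit is the dimension of its contracting subbundle. A
hyperbolic singularity has {\em codimension one} if its index is $1$ or $n-1$.
A {\em star flow} is a vector field with a neighborhood in which all closed
orbits are hyperbolic.

Let $\Lambda$ be a compact invariant set. It is {\em transitive} if
$\Lambda=\omega(x)$ for some $x\in\Lambda$. It is {\em Lyapunov stable} if each
of its neighborhoods contains the forward orbit of a smaller one. It is
{\em sectional-hyperbolic} if its singularities are hyperbolic and there are a
continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$, with
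$\dim E^c\geq2$, and constants $C,\lambda>0$ such that
$$
\|DX_t|E^s_x\|\leq Ce^{-\lambda t},\qquad
\frac{\|DX_t|E^s_x\|}{m(DX_t|E^c_x)}\leq Ce^{-\lambda t},\qquad
|\det(DX_t|P)|\geq C^{-1}e^{\lambda t}
$$
for all $x\in\Lambda$, $t\geq0$ and planes $P\subset E^c_x$. Here $m(\cdot)$ is
the minimal norm.

\begin{definition}[\cite{memo}]
A vector field $X$ is {\em sectional-Axiom A} if $\Omega(X)$ is a finite
disjoint union of transitive sets with dense closed orbits, each of them
hyperbolic, sectional-hyperbolic for $X$, or sectional-hyperbolic for $-X$.
\end{definition}

As in \cite{ams}, we say ``closed orbits'' so that an isolated singularity can
be one of the pieces. In all the other pieces obtained below the periodic orbits
are dense.

\begin{main}[Arbieto--Morales]
Let $X\in\mathcal X^1$ be $C^1$-generic, and assume that every singularity in
the closure of its periodic orbits has codimension one. Then exactly one of the
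following holds:
\begin{enumerate}
\item some point is accumulated by hyperbolic periodic orbits of two different
Morse indices;
\item $X$ is sectional-Axiom A.
\end{enumerate}
\end{main}

The proof studies Hausdorff limits of periodic orbits, in three steps. First we
unfold a homoclinic loop by translating its return map. This one construction
gives everything we need about the singularities, including the absence of
nearby sinks. Next we check sectional-hyperbolicity on ergodic measures, by one
argument for limits with and without singularities. Finally, an elementary
doubling argument shows that periodic orbits close to the same limit are
homoclinically related. This gives the spectral decomposition directly, with no
need to construct an attractor first.

Several ideas are borrowed. The compactification by lines, and the use of
domination in Proposition \ref{sing}(b), are due to Li, Gan and Wen \cite{lgw}
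(see also \cite{clyz}). Homoclinic loops are used to constrain singularities in
\cite{mpp}, \cite{zgw} and \cite{sgw}, the last of which is the closest to our
first two steps. Deriving uniform estimates from the ergodic closing lemma is
Ma\~n\'e's method \cite{M}, applied to singular flows in \cite{mpp},
\cite{memo}. The doubling argument goes back to \cite{GW} and is used in
\cite{mp}. Lemma \ref{growth} is an easy two-dimensional relative of a
proposition of Crovisier and Yang \cite[Section 4]{cy}.

\section{Proofs}

\noindent
We use freely the basic theory of hyperbolic sets, dominated splittings and
invariant manifolds \cite{hps}. The other results we need are listed below.

For a line $L\subset T_xM$ put $N_L=T_xM/L$, with the quotient norm. The
derivative of the flow of $Y\in\mathcal X^1$ acts on the compact space of all
such lines, and induces a linear flow $\psi^Y_t$ on the bundle $N$. We write
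$\psi_t=\psi^X_t$. A regular point $x$ of $Y$ {\em lifts} to the line $\R Y(x)$,
where $\psi^Y_t$ is the usual linear Poincar\'e flow. A periodic orbit $\gamma$
has period $\pi(\gamma)$ and carries an invariant probability $\mu_\gamma$.

\smallskip
\noindent{\em Franks' lemma} (see \cite{bgv} for flows). A nonhyperbolic periodic
orbit can be made hyperbolic, with either of two different indices, by
arbitrarily small $C^1$ perturbations preserving the orbit.

\smallskip
\noindent{\em Liao's estimates} (\cite{liao}, see \cite[Section 2]{clyz}). Given
a star flow $X$ there are $\eta,T>0$ with the following property. Let $Y$ be
close to $X$, and let $\gamma$ be a periodic orbit of $Y$ with period $\pi>T$
and hyperbolic splitting $N^s\oplus N^u$. Then, for $x\in\gamma$ and $t\geq T$,
\begin{equation}\label{dom}
\|\psi^Y_t|N^s_x\|\leq e^{-2\eta t}\,m(\psi^Y_t|N^u_x),
\end{equation}
\begin{equation}\label{per}
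\prod_{j=0}^{[\pi/T]-1}\|\psi^Y_T|N^s_{Y_{jT}(x)}\|\leq e^{-\eta\pi},\qquad
\prod_{j=0}^{[\pi/T]-1}m(\psi^Y_T|N^u_{Y_{jT}(x)})\geq e^{\eta\pi}.
\end{equation}

\smallskip
\noindent{\em The connecting lemma} (\cite{h}, \cite{wx}). Let $p$ be a point on
no closed orbit of $X$, and let $\mathcal V$ be a neighborhood of $X$. There is
$T_1>0$ such that the following holds for every neighborhood $V$ of
$X_{[0,T_1]}(p)$. If $x,y\notin V$, and $p$ lies in the closures of the forward
orbit of $x$ and of the backward orbit of $y$, then $y$ is on the forward orbit
of $x$ for some $Y\in\mathcal V$ equal to $X$ outside $V$.

\smallskip
\noindent{\em The ergodic closing lemma} (\cite{M}, \cite{w}). An ergodic
probability of $X$ which is not carried by a singularity is a limit of measures
$\mu_{\gamma_k}$, where $\gamma_k$ is a periodic orbit of $Y^k$ and $Y^k\to X$.

\smallskip
\noindent{\em The uniform subadditive theorem} (\cite{s}). Let $f_t$ be a
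continuous subadditive cocycle over a flow on a compact metric space. If
$\lim_{t\to\infty}\frac1t\int f_t\,d\nu<0$ for every ergodic $\nu$, then
$f_t\leq C-\lambda t$ for some $C,\lambda>0$ and all $t\geq0$.

\smallskip
If $\sigma$ is a hyperbolic singularity of index $n-1$, we call the two orbits
in $W^u(\sigma)\setminus\{\sigma\}$ its {\em branches}. Let $b(Y)$ be the total
number of branches of $Y$ which converge to hyperbolic attracting periodic
orbits. Let $\Per_i(Y)$ be the union of the hyperbolic periodic orbits of index
$i$. From now on ``generic'' means that both $X$ and $-X$ have the following
properties.
\begin{itemize}
\item[(G1)] $X$ is Kupka--Smale and its closed orbits are dense in $\Omega(X)$
\cite{p}.
\item[(G2)] The omega-limit set of each branch is Lyapunov stable (a standard
consequence of the connecting lemma, see \cite{cmp} and \cite[Lemma 2]{ams}).
\item[(G3)] The maps $Y\mapsto\Cl(\Per_i(Y))$ are continuous at $X$, and $b$ is
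constant near $X$.
\end{itemize}
Property (G3) is generic because all these maps are lower semicontinuous and $b$
is finite at Kupka--Smale fields.

{\em Until the proof of Theorem A we fix a generic $X$ such that the sets
$P_i=\Cl(\Per_i(X))$ are pairwise disjoint and all singularities in them have
codimension one.}

Choose pairwise disjoint open sets $U_i\supset P_i$. By (G3),
$\Per_i(Y)\subset U_i$ for all $i$ and all $Y$ near $X$. Such a $Y$ has no
nonhyperbolic periodic orbit, since by Franks' lemma that orbit would lie in two
of the $U_i$. Its singularities are hyperbolic by (G1). So, as observed in
\cite{am}, $X$ is a star flow, and
\begin{equation}\label{index}
\text{for $Y$ near $X$, every periodic orbit of $Y$ meeting $U_i$ has index $i$.}
\end{equation}

An {\em $i$-sequence} is a sequence of periodic orbits $\gamma_k$ of index $i$,
of fields $Y^k\to X$, with $\pi(\gamma_k)\to\infty$. Let $\Delta_i$ be the set
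of all limits of lines $\R Y^k(x_k)$, $x_k\in\gamma_k$, along $i$-sequences. It
is compact and invariant. Given an invariant probability $\nu$ on $\Delta_i$ and
a bundle $E$ with a linear flow $\Phi_t$ induced by $DX_t$, put
$$
\chi^+(E)=\lim_{t\to\infty}\frac1t\int\log\|\Phi_t|E\|\,d\nu,\qquad
\chi^-(E)=\lim_{t\to\infty}\frac1t\int\log m(\Phi_t|E)\,d\nu.
$$
By subadditivity these limits are, respectively, the infimum and the supremum
over $t>0$. For a line bundle they agree and we write $\chi$. In particular
$\chi(L)$ refers to the bundle whose fiber over $L$ is $L$. For the zero bundle
we set $\chi^\pm=\mp\infty$.

\begin{lemma}\label{limit}
Over $\Delta_i$ there is a continuous dominated splitting $N=N^s\oplus N^u$ with
$\dim N^s=i$. If $\nu$ is a limit of the lifts of $\mu_{\gamma_k}$ along an
$i$-sequence, then
\begin{equation}\label{exp}
\chi^+(N^s)<0=\chi(L)<\chi^-(N^u).
\end{equation}
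\end{lemma}

\begin{proof}
Let $\R Y^k(x_k)\to L$. Any limit of the hyperbolic splittings at $x_k$
satisfies (\ref{dom}) along the whole orbit of $L$. A dominated splitting with
given dimensions is unique and continuous. So these splittings converge, and the
limit depends only on $L$.

Now take logarithms in (\ref{per}), integrate against $\mu_{\gamma_k}$ and let
$k\to\infty$. We get
$$
\int\log\|\psi_T|N^s\|\,d\nu\leq-\eta T,\qquad
\int\log m(\psi_T|N^u)\,d\nu\geq\eta T.
$$
Finally, $\log\|DY^k_T|\R Y^k(x)\|=\log\|Y^k(Y^k_T(x))\|-\log\|Y^k(x)\|$ has
zero mean on $\gamma_k$, which gives $\chi(L)=0$.
\end{proof}

\begin{definition}
A {\em periodic limit} is a Hausdorff limit of periodic orbits of $X$.
\end{definition}

A periodic limit $K$ is compact, invariant and connected, so it lies in a single
$P_i$. It is immediate from the definitions that
\begin{equation}\label{absorb}
\text{if $K$ meets a Lyapunov stable set of $X$ or $-X$, it is contained in it.}
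\end{equation}
Suppose that $K$ contains a singularity $\sigma$. Periodic orbits passing near
$\sigma$ must enter and leave a fixed neighborhood of it. Hence $K$ meets
$W^s(\sigma)\setminus\{\sigma\}$ and contains a point
$q\in W^u(\sigma)\setminus\{\sigma\}$. If $\sigma$ has index $n-1$, then (G2)
and (\ref{absorb}) show that
\begin{equation}\label{lyap}
K=\omega(q)\quad\text{and $K$ is Lyapunov stable.}
\end{equation}

In the next two statements we fix such $K\subset P_i$, $\sigma$ and $q$. Put
$A=DX(\sigma)$, let $\hat E^s\oplus\hat E^u$ be its hyperbolic splitting, and
let $\lambda_1\leq\dots\leq\lambda_{n-1}<0<\lambda_n$ be the real parts of its
eigenvalues. Given $\alpha<0$ different from all $\lambda_j$, let $E_\alpha$ be
the sum of the generalized eigenspaces with real part less than $\alpha$. The
corresponding strong stable manifold $W_\alpha$ consists of the points $x$ with
$d(X_t(x),\sigma)=O(e^{\alpha t})$ as $t\to\infty$.

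\begin{lemma}\label{loop}
If $K\cap W_\alpha\neq\{\sigma\}$, then:
\begin{itemize}
\item[(a)] there is an $i$-sequence with $\mu_{\gamma_k}\to\delta_\sigma$;
\item[(b)] $\Delta_i$ contains a line $\R(v+\xi)$ with $0\neq v\in E_\alpha$ and
$0\neq\xi\in\hat E^u$;
\item[(c)] $i\leq n-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p\in K\cap W_\alpha\setminus\{\sigma\}$. It belongs to $\omega(q)$, and by
(G1) it is not on the orbit of $q$. Apply the connecting lemma to $x=q$ and
$y=X_{T_1+1}(p)$, with $\Cl(V)$ disjoint from $\sigma$, from the backward orbit
of $x$ and from the forward orbit of $y$. The branch of $q$ becomes a homoclinic
loop returning to $\sigma$ along $W_\alpha$.

Work in a chart centered at $\sigma$ in which $\hat E^s\perp\hat E^u$. Using a
bump function, replace the field by its linear part $A$ in a tiny ball. The
$C^1$ size of this change tends to zero with the radius. Compact parts of the
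branch and of $W_\alpha$ vary continuously, so a small push in a fixed ball
around a regular point of the loop restores the connection. We obtain $Y$,
arbitrarily close to $X$ and equal to $A$ near $\sigma$, for which the branch is
a loop whose final part lies in $E_\alpha$.

Let $\xi\in\hat E^u$ be the unit vector along which the loop leaves $\sigma$,
and put $u(z)=\langle z,\xi\rangle$. Choose $z_0$ on the final part of the loop,
well inside the linear region. Let $\Sigma$ be a small affine disc through $z_0$
orthogonal to $Az_0$. It is parallel to $\xi$. The return map $R$ to $\Sigma$ is
defined and $C^1$ on a half-disc $\Sigma^+=\{u>0,\ \|z-z_0\|<\delta\}$, and
$R(z)\to z_0$ as $u(z)\to0$.

The flow box $Y_{[-1,0]}(\Sigma)$ lies in the linear region, so its coordinates
$(t,z)$ are smooth. For a small vector $a$ parallel to $\Sigma$, add to $Y$ the
field $\beta_1(t)\beta_2(z)a$ in these coordinates. Here $\beta_1,\beta_2$ are
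bump functions with $\int\beta_1=1$ and $\beta_2=1$ near $z_0$. The resulting
field $Y^a$ tends to $Y$ as $a\to0$. Near $z_0$ its return map is $R+a$, and its
branch first meets $\Sigma$ at $z_0+a$.

Thus {\em every} $z\in\Sigma^+$ near $z_0$ lies on a periodic orbit $\gamma_z$
of $Y^a$, where $a=z-R(z)$. As $z\to z_0$ we have $a\to0$ and
$\pi(\gamma_z)\to\infty$, while the time spent outside any given neighborhood of
$\sigma$ stays bounded. So $\mu_{\gamma_z}\to\delta_\sigma$, and $\gamma_z$ has
index $i$ by (\ref{index}). For $z=z_0+s\xi$, the velocity during the passage by
$\sigma$ is
$$
e^{tA}Az_0+s\lambda_ne^{\lambda_nt}\xi .
$$
For small $s$ the two terms have equal norms at a point close to $\sigma$. There
$\gamma_z$ is tangent to $v+\xi$ for a unit vector $v\in E_\alpha$. Letting
$Y\to X$ and $s\to0$ fast enough, and passing to a subsequence, we get (a) and
(b).

Suppose that $i=n-1$. Since $DR(z)$ is the derivative of the return map of
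$\gamma_z$, estimate (\ref{per}) gives $\|DR(z)\|=O(e^{-\eta\pi(\gamma_z)})$.
Hence $\|DR\|\leq1/4$ near $z_0$, and integration in the direction $\xi$ gives
$\|R(z)-z_0\|\leq u(z)/4$. Take $a=s\xi$ with $s>0$ small, and let
$D\subset\Sigma^+$ be the closed ball with center $z_0+a$ and radius $s/2$. On
$D$ we have $u/4\leq3s/8$, so $R+a$ is a contraction of $D$ into itself.
Therefore the branch of $Y^a$ converges to a hyperbolic attracting periodic
orbit. The corresponding branch of $X$ does not, as $\sigma\in\omega(q)$, and
the branches counted by $b(X)$ are still counted for nearby fields. So
$b(Y^a)>b(X)$, contrary to (G3).
\end{proof}

The structure of the singularities now follows by linear algebra.

\begin{proposition}\label{sing}
With the above notation:
\begin{itemize}
\item[(a)] $i=n-2$, $\lambda_{n-1}+\lambda_n>0$ and
$\lambda_{n-2}<\lambda_{n-1}$;
\item[(b)] if $\lambda_{n-2}<\alpha<\lambda_{n-1}$, then
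$K\cap W_\alpha=\{\sigma\}$;
\item[(c)] every singularity in $K$ has index $n-1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Lemma \ref{loop} applies when $\lambda_{n-1}<\alpha<0$, because then
$W_\alpha=W^s(\sigma)$. With Lemma \ref{limit}, it shows that $N^u\neq0$ and
that (\ref{exp}) holds for some invariant measure $\nu$ carried by lines in
$T_\sigma M$. A line outside $\hat E^s$ converges to $\hat E^u$, so $\nu$-almost
every $L$ lies in $\hat E^s$ or equals $\hat E^u$. For these lines the image of
$\hat E^s$ in $N_L$ is uniformly contracted and has codimension at most one. If
$\dim N^u\geq2$, this image meets $N^u_L$ nontrivially, which contradicts
$\chi^-(N^u)>0$. Hence $i=n-2$.

Let $F_L\subset T_\sigma M$ be the preimage of $N^u_L$. The mean growth rate of
area on these planes is $\chi(L)+\chi(N^u)>0$. It cannot exceed
$\lambda_{n-1}+\lambda_n$, the growth rate of $\|\wedge^2e^{tA}\|$.

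By Lemma \ref{loop}(b) and forward iteration, $\hat E^u\in\Delta_i$. Over this
fixed line $\psi_t$ is $e^{tA}|\hat E^s$, which therefore has a dominated
splitting with dimensions $n-2$ and $1$. So $\lambda_{n-2}<\lambda_{n-1}$.

(b) Otherwise Lemma \ref{loop}(b) gives $L_0=\R(v+\xi)\in\Delta_i$ with
$v\in E_\alpha$. Over the lines $L\subset E_\alpha\oplus\hat E^u$ consider the
continuous invariant bundle $H_L=(E_\alpha\oplus\hat E^u)/L$, of dimension
$n-2$. At $L=\hat E^u$, the forward limit of $L_0$, it equals $N^s$. By
domination, the direction of a vector in $H_{L_0}\setminus N^s_{L_0}$ would
approach $N^u$ while staying in $H$, which is impossible. Thus $H=N^s$ at $L_0$,
and hence on the closure of its orbit. By backward iteration this closure
contains a line $L\subset E_\alpha$. There the class of $\xi$ belongs to $N^s_L$
and grows at rate $\lambda_n$. No vector of $N^u_L$ can grow faster, so
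domination fails.

(c) If $K$ contained a singularity of index $1$, it would be Lyapunov stable for
$-X$, by (\ref{lyap}) applied to $-X$. It would then contain $W^s(\sigma)$. This
contradicts (b), where $\dim W_\alpha=n-2\geq1$.
\end{proof}

Next we pass from exponents to uniform estimates.

\begin{proposition}\label{hyp}
A periodic limit $K$ without singularities is hyperbolic. A periodic limit $K$
with a singularity of index $n-1$ is sectional-hyperbolic, with $\dim E^c=2$.
\end{proposition}

\begin{proof}
Let $K\subset P_i$. We may assume that $K$ is not a periodic orbit, so that the
periods of the orbits converging to it tend to infinity. Let $\tilde K$ be the
closure of the lift of the regular points of $K$. It is a compact invariant
subset of $\Delta_i$ which projects onto $K$.

Let $\nu$ be an ergodic measure on $\tilde K$ whose projection $\mu$ is not
carried by a singularity. Then $\nu$ satisfies (\ref{exp}). This is clear if
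$\mu$ is carried by a periodic orbit, since that orbit is hyperbolic of index
$i$. Otherwise the ergodic closing lemma and (\ref{index}) give an $i$-sequence
with $\mu_{\gamma_k}\to\mu$. The lifts converge to $\nu$, because $\Delta_i$ has
at most one line over each regular point. So Lemma \ref{limit} applies.

If $K$ has no singularities, the uniform subadditive theorem now shows that
$N^s$ is uniformly contracted and $N^u$ is uniformly expanded. For a compact
invariant set without singularities this is equivalent to hyperbolicity
\cite[Proposition 1.1]{d}.

In the other case, Proposition \ref{sing} applies to every singularity of $K$.
Let $F_L\subset T_xM$ be the plane projecting onto $N^u_L$. We claim that every
ergodic $\nu$ on $\tilde K$ satisfies
\begin{equation}\label{three}
\chi^+(N^s)<0,\qquad \chi^+(N^s)<\chi^-(F),\qquad \chi(\wedge^2F)>0 .
\end{equation}
The Lyapunov exponents of $F$ are $\chi(L)$ and $\chi(N^u)$, so (\ref{exp})
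implies (\ref{three}). It remains to treat measures lying over a singularity
$\sigma$. Fix $\alpha\in(\lambda_{n-2},\lambda_{n-1})$, and let $E^w$ be the
eigenline of $\lambda_{n-1}$.

No line of $\tilde K$ is contained in $E_\alpha$. Indeed, suppose that regular
points $x_k\in K$ tend to $\sigma$ and that $\R X(x_k)$ tends to such a line.
Take an adapted norm and a small closed ball $B$ around $\sigma$. Within $B$,
the backward flow preserves a thin cone around $E_\alpha$ and expands its
vectors at rate at least $|\alpha|$. Apply this to the vectors $X(x_k)$. The
backward orbit of $x_k$ first reaches $\partial B$ at a point
$y_k=X_{-t_k}(x_k)$, where $t_k\to\infty$ and
$$
\|X(X_t(y_k))\|\leq e^{\alpha t}\|X(y_k)\|\qquad\text{for }0\leq t\leq t_k.
$$
In $B$ the speed is comparable to the distance from $\sigma$. So a limit point
of the $y_k$ lies in $K\cap W_\alpha\cap\partial B$, contrary to Proposition
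\ref{sing}(b).

Every other line in $T_\sigma M$ converges to $E^w$ or to $\hat E^u$, so $\nu$
is the Dirac mass at one of these two. At both of them $N^s$ is the image of
$E_\alpha$ and $F=E^w\oplus\hat E^u$. Then (\ref{three}) reads
$\lambda_{n-2}<0$, $\lambda_{n-2}<\lambda_{n-1}$ and
$\lambda_{n-1}+\lambda_n>0$. The claim follows from Proposition \ref{sing}(a).

By the uniform subadditive theorem, over $\tilde K$ the quotient
$TM/F\cong N^s$ is uniformly contracted, it is uniformly more contracted than
$F$, and area in $F$ is uniformly expanded. Write the continuous complements of
$F$ as graphs of bundle maps $F^\perp\to F$. Pull-back by $DX_t$ acts on these
maps with Lipschitz constant at most
$\sup\|DX_t|(TM/F)\|/m(DX_t|F)$, which is less than $1$ for large $t$. Its fixed
point $E^s$ is unique, hence invariant under the whole flow. Since
$E^s\cong TM/F$, the splitting $E^s\oplus F$ satisfies the three required
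estimates. By uniqueness of dominated splittings it depends only on the base
point of $L$, so it descends to a continuous splitting over $K$.
\end{proof}

Near a singular limit, local unstable manifolds of periodic orbits need not have
uniform size. The following lemma is a substitute. It does not use genericity.

\begin{lemma}\label{growth}
Let $\Lambda$ be a sectional-hyperbolic set with $\dim E^c=2$ whose
singularities all have index $n-1$. There is $\rho>0$ such that, for every
periodic orbit $\gamma$ with $W^u(\gamma)\subset\Lambda$, the manifold
$W^u(\gamma)$ contains a disc of intrinsic radius $\rho$ tangent to $E^c$.
\end{lemma}

\begin{proof}
All constants below are independent of $\gamma$. A vector over $\Lambda$ with
bounded backward orbit lies in $E^c$. Together with area expansion, this shows
that $X$ is tangent to $E^c$ and that $S=W^u(\gamma)$ is a surface tangent to
$E^c$. Define the {\em flux} of a $C^1$ arc $c$ in $S$ by
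$$
\ell(c)=\int\|c'(s)\wedge X(c(s))\|\,ds.
$$
If $\tilde c(s)=X_{t(s)}(c(s))$ with $t(\cdot)$ of class $C^1$, then
$\tilde c'\wedge X=\wedge^2DX_{t(s)}(c'\wedge X)$. So we can fix $\tau>1$ such
that
\begin{equation}\label{four}
t(\cdot)\geq\tau-1\quad\Longrightarrow\quad\ell(\tilde c)\geq4\,\ell(c).
\end{equation}

Around the singularities of $\Lambda$ take small disjoint boxes
$B_\sigma=\{|u|\leq r,\ \|\zeta\|\leq r\}$, in adapted coordinates
$(u,\zeta)\in\hat E^u\times\hat E^s$. The local stable manifold is the zero set
of a $C^1$ function $g=u-h(\zeta)$. Every other orbit in $B_\sigma$ leaves it
transversally through one of the {\em lids} $|u|=r$. Let $Q$ be the complement
in $\Lambda$ of the open boxes of half the size. Fix $\theta\in(0,\pi/4)$
smaller than the angle between $X$ and the lids. Call an immersed $C^1$ arc in
$S$ {\em steep} if it lies in $Q$ and everywhere makes an angle at least
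$\theta$ with $\R X$. On steep arcs, flux and length are uniformly comparable.

Let $w$ be the supremum of the fluxes of steep arcs. It is positive because
$\gamma$ is not contained in a box. We claim that $w$ has a positive lower bound
independent of $\gamma$. Suppose that $w$ is very small, and take a steep arc
$c$ with $\ell(c)>w/2$. Then $c_1=X_\tau\circ c$ has length $O(w)$.

Assume first that some point $y$ of $c_1$ lies outside the boxes. Slide $c_1$
along the flow, for times in $[-1,1]$, into a small disc through $y$ orthogonal
to $X(y)$. The new arc is within $O(w)$ of $y$, so it is steep. By (\ref{four})
its flux exceeds $2w$, a contradiction.

Otherwise $c_1$ lies in one box $B_\sigma$. We check that it meets $\{g=0\}$ at
most once. Consider the vectors $DX_\tau(v)$, where $v\in E^c$ is a unit vector
over $Q$ at angle at least $\theta$ from $\R X$. They form a compact set, and
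each of them spans $E^c$ together with $X$. None is tangent to $\{g=0\}$,
because area tangent to $W^s(\sigma)$ is contracted. So $dg$ does not vanish on
those based near $\{g=0\}$. Hence, if the short arc $c_1$ meets $\{g=0\}$, then
$g\circ c_1$ is strictly monotone.

It follows that $c$ has a closed subarc of flux greater than $w/4$ whose image
under $X_\tau$ misses $\{g=0\}$. Slide this image forward to a lid. The result
is steep, and by (\ref{four}) its flux exceeds $w$. This contradiction proves
the claim.

Thus $S$ contains a steep arc $c$ of a fixed length $\varepsilon>0$, which we
parametrize by arc length. The map $(s,t)\mapsto X_t(c(s))$ from
$[0,\varepsilon]\times[-1,1]$ to $S$ is an immersion whose derivative has
minimal norm uniformly bounded below. Its image therefore contains a disc of
uniform radius around $c(\varepsilon/2)$.
\end{proof}

Two hyperbolic periodic orbits are {\em homoclinically related} if the unstable
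manifold of each meets the stable manifold of the other transversally. This is
an equivalence relation, and the closure of the union of an equivalence class is
a {\em homoclinic class}. By the Birkhoff--Smale theorem a homoclinic class is
transitive, and any finitely many related orbits lie in a transitive hyperbolic
basic set. That set contains a periodic orbit passing as close as we wish to all
their points. Hence every homoclinic class is a periodic limit.

\begin{proposition}\label{finite}
$X$ has finitely many homoclinic classes.
\end{proposition}

\begin{proof}
Otherwise there are pairwise unrelated periodic orbits $\gamma_k$ converging to
a periodic limit $K$. Let $\Lambda$ be the maximal invariant set in a small
compact neighborhood of $K$. If $K$ has no singularities, then $\Lambda$ is
hyperbolic by Proposition \ref{hyp}. Its local invariant manifolds have uniform
size, so the $\gamma_k$ are related for large $k$, a contradiction.

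So, replacing $X$ by $-X$ if necessary, we may assume that $K$ has a singularity
of index $n-1$. By Propositions \ref{sing}(c) and \ref{hyp}, and the persistence
of dominated splittings, $\Lambda$ satisfies the hypotheses of Lemma
\ref{growth}. By (\ref{lyap}), any neighborhood of $K$ contains $W^u(\gamma_k)$
for large $k$. Thus $W^u(\gamma_k)\subset\Lambda$, and it contains a disc $D_k$
of radius $\rho$ tangent to $E^c$. After passing to a subsequence, the centers
of these discs converge to a point $x\in K$.

Choose $y_l\in\gamma_l$ with $y_l\to x$. The local strong stable manifolds of
the $y_l$ have uniform size, lie in $W^s(\gamma_l)$, and converge to that of
$x$, which is tangent to $E^s_x$. So they meet $D_k$ transversally for all large
$k$ and $l$. Exchanging $k$ and $l$, we see that $\gamma_k$ and $\gamma_l$ are
related, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
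Suppose that the first alternative fails. Then the sets $P_i$ are pairwise
disjoint and the results above apply. By Proposition \ref{finite}, the closure
of the periodic orbits is a finite union of homoclinic classes. Each is
transitive and has dense periodic orbits. By Proposition \ref{hyp}, applied to
$X$ or $-X$, each is hyperbolic or sectional-hyperbolic for one of these fields.

Suppose that two of the classes meet. If one of them has a singularity, it
contains the other, by (\ref{lyap}) and (\ref{absorb}). If neither has, their
union is hyperbolic. Then their periodic orbits passing near a common point are
related, and the classes coincide. So the classes which are maximal under
inclusion are pairwise disjoint. By (G1), the rest of $\Omega(X)$ consists of
finitely many hyperbolic singularities. Hence $X$ is sectional-Axiom A.

Conversely, let $X$ be sectional-Axiom A. The pieces of $\Omega(X)$ are
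connected, so the bundles over each have constant dimension. In a hyperbolic
piece all periodic orbits thus have the same index. In a sectional-hyperbolic
piece, $X$ is tangent to $E^c$ and area expansion makes $E^c/\R X$ expanding
along each periodic orbit, whose index is therefore $\dim E^s$. The same
argument applies to $-X$. The pieces are compact, disjoint and finite in number,
so the first alternative fails.
\end{proof}

\end{document}
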